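\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}

\title{Heavy String Thresholds in Free Fermionic Models:\\
Exact Values and a Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Relating string unification to the measured gauge couplings requires the
threshold corrections of the massive string modes. I evaluate their group
dependent part in closed form for all supersymmetric $Z_2\times Z_2$ free
fermionic models, symmetric or asymmetric. For the classified Pati--Salam and
standard--like models with one generation from each twisted plane, I prove
that the heavy modes lower the unification scale by at most a factor of five,
so that further charged states are needed below the string scale.
\end{abstract}

\section{Introduction}

A realistic string model has to account for the strengths of the Standard
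Model interactions as well as for its particles. The free fermionic models do
well with the particles, giving three generations with the $SO(10)$ embedding
of the hypercharge. The couplings are more troublesome. The weakly coupled
heterotic string unifies them near $4\times10^{17}$~GeV, whereas the
supersymmetric Standard Model (MSSM) extrapolates to $2\times10^{16}$~GeV.

Can the tower of massive string states make up the difference? One of the
principal conclusions of Faraggi's review \cite{review} is that it cannot, and
that unification therefore calls for matter at intermediate scales. This
turns a discrepancy into a prediction, so one would like to know how general
it is. It rests on numerical integration in a few models \cite{df}, each
involving a very large number of spin structures. The review stresses that no
analytic parameterization is available for such models, and that nothing
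obliges the answer to be small.

This paper gives two results. The first, eq.~(\ref{main}), is an exact formula
for the threshold differences, valid for any basis vectors and any GSO phases
in the class specified in section~3. The whole tower reduces to six traces
over states of conformal weight at most one on the gauge side. The second,
eq.~(\ref{bound}), is a bound on the combination which controls
$\alpha_s(M_Z)$, valid uniformly over two large families of vacua. Its proof
shows that the Wilson lines which reduce the number of generations also keep
the thresholds small.

\section{Different approaches to string thresholds}

Starting from Kaplunovsky's one--loop formula \cite{kap}, thresholds have been
studied in two ways. The first follows their dependence on the moduli. In
ref.~\cite{dkl} it was shown that in orbifolds this dependence comes from the
$N=2$ sectors. Closed expressions were later found for continuous Wilson lines
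\cite{hm,ns}, for shifted lattices \cite{kkpr,afp} and for symmetric orbifolds
with discrete Wilson lines \cite{kp}. Suitable values of the moduli can
reconcile the two scales \cite{ns,af}. These calculations start from a
geometrical two--torus, which asymmetric fermionic models need not possess.

The second way is to take a complete model at the free fermionic point and to
sum over its sectors. This was done for the flipped $SU(5)$ model in
ref.~\cite{aeln}. In ref.~\cite{df} Dienes and Faraggi treated several three
generation models, found small corrections, and gave a qualitative modular
argument for their suppression. Since then the classification program has
opened up spaces of $2^{51}$ or more Pati--Salam \cite{ps} and standard--like
\cite{slm} vacua, and has reached asymmetric orbifolds \cite{dfp}. I know of
no general formula for the thresholds of these models, and of no bound on
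them.

The integrals which we will meet are regularized Petersson products of weight
one modular forms. That such products yield logarithms of algebraic numbers is
known from refs.~\cite{via,dl,ehlen}. I borrow two tools from that subject:
the derivative of a vanishing Eisenstein series \cite{kry}, and its pairing
with a modular form through Stokes' theorem \cite{bf}. The case needed here is
worked out in section~4.

\section{Free fermionic models}

I use the standard construction \cite{fff}. The supersymmetric side carries
$\psi^\mu$ and $\chi^i,y^i,\omega^i$ $(i=1,\dots,6)$, and the gauge side
carries 44 real fermions, written with bars. The sectors form a group $\Xi$.
States in the sector $\xi$ obey
$e^{i\pi\rho\cdot F}=\delta_\xi\,c[\xi,\rho]^*$ for all $\rho\in\Xi$, where
$\delta_\xi=-1$ if $\psi^\mu$ is periodic and $+1$ otherwise, and
\begin{equation}
c[\xi,\rho+\rho']=\delta_\xi\,c[\xi,\rho]\,c[\xi,\rho'],\qquad
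c[\xi,\rho]=e^{i\pi\xi\cdot\rho/2}\,c[\rho,\xi]^* .
\label{rules}
\end{equation}

By a supersymmetric $Z_2\times Z_2$ model I mean one with the following
properties. It has $N=1$ supersymmetry, generated by
$S=\{\psi^\mu,\chi^{1,\dots,6}\}$. The fermions of the supersymmetric side are
periodic or antiperiodic. The $\chi^i$ form three pairs
$\chi^{12},\chi^{34},\chi^{56}$, and in each sector either none or two of the
pairs are twisted, that is, differ in boundary condition from $\psi^\mu$. The
boundary conditions of the gauge side are arbitrary. This covers the
NAHE--based models of ref.~\cite{review} and the families of
refs.~\cite{ps,slm}. The supercurrent requires that $y^i$ and $\omega^i$
differ precisely when $\chi^i$ is twisted.

The one--loop couplings are \cite{kap}
\begin{equation}
\frac{16\pi^2}{g_a^2(\mu)}=k_a\frac{16\pi^2}{g_s^2}
+b_a\ln\frac{M_s^2}{\mu^2}+\Delta_a ,
\label{run}
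\end{equation}
with $M_s\simeq5.3\,g_s\times10^{17}$~GeV. Let $P$ be a traceless quadratic
form in the charges of the complex fermions of the gauge side. The choice
$P=Q_a^2/k_a-Q_b^2/k_b$ gives $\Delta_P=\Delta_a/k_a-\Delta_b/k_b$, where
\begin{equation}
\Delta_P=\int_{\cal F}\frac{d^2\tau}{\tau_2}\,(B-b_P),\qquad
B=-2\,{\rm Str}\,\big(\lambda^2P\,\bar q^{\bar h-1/2}q^{h-1}\big)
=\sum_{m,n}B[m,n]\,\bar q^mq^n .
\label{def}
\end{equation}
Here $q=e^{2\pi i\tau}$ and $h$ refer to the gauge side, $\lambda$ is the
helicity carried by $\psi^\mu$, and $b_P=B[0,0]$ is the beta function
coefficient of the full massless spectrum. The $\tau_1$ integral is done
first. Since $P$ is traceless, $\tau_2B$ is modular invariant. For a function
$F$ of $q$ alone, $F[n]$ will denote the coefficient of $q^n$.

The dependence of $B$ on $\bar q$ is very restricted. We have
\begin{equation}
B=\sum_{2\le i\le j\le4}\overline{\theta_i\theta_j}\;F_{ij}(\tau),
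\label{six}
\end{equation}
where the $\theta_i$ are the Jacobi theta constants and the $F_{ij}$ are
holomorphic. To see this, sort the spin structures $(\xi,\rho)$ by their
twists, as in ref.~\cite{dkl}. The untwisted ones make up an $N=4$ supertrace,
which vanishes. If $\xi$ and $\rho$ have different nontrivial twists, then
$\psi^\mu$ and the three $\chi$ pairs take all four spin structures. Such
terms vanish because $\theta_1(0)=\theta_1''(0)=0$. Hence
\begin{equation}
B=\tfrac12\big(B^{(1)}+B^{(2)}+B^{(3)}\big),
\label{planes}
\end{equation}
where $B^{(I)}$ belongs to the $N=2$ model formed by the sectors which leave
the $I$th pair untwisted.

Take $I=1$. A modular transformation brings each term to one with $\xi$
untwisted and $\rho$ twisted. It vanishes unless $\psi^\mu$, the $\chi^i$,
$y^{3,\dots,6}$ and $\omega^{3,\dots,6}$ are antiperiodic in $\xi$. Survival
of the gravitino gives $c[\xi,S]=-1$, so $\rho$ and $\rho+S$ enter with
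opposite signs. Their sum contains the complex conjugate of
\[
\frac{\theta_3^4\theta_4^4}{\eta^{12}}
\Big(\frac{\theta_3''}{\theta_3}-\frac{\theta_4''}{\theta_4}\Big)\,
\theta_i\theta_j
=-\pi^2\frac{(\theta_2\theta_3\theta_4)^4}{\eta^{12}}\,\theta_i\theta_j
=-16\pi^2\,\theta_i\theta_j ,
\]
where $\theta_i$ and $\theta_j$ come from $y^1\omega^1$ and $y^2\omega^2$.
All the other factors are holomorphic, which proves eq.~(\ref{six}).

The six products $\theta_i\theta_j$ are linearly independent, and the modular
group permutes the functions $\tau_2|\theta_i\theta_j|^2$ in two orbits of
three. It therefore permutes the quotients $f_{ij}=F_{ij}/\theta_i\theta_j$ in
the same way. In particular $f_{34}$ is invariant under $\Gamma_0(2)$, and all
the $f_{ij}$ are invariant under $\Gamma(2)$ and are series in $q^{1/2}$.
States with $h=0$ are neutral, so only powers $q^n$ with $n>-1$ occur in
$F_{ij}$.

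\section{Heavy string thresholds}

In every supersymmetric $Z_2\times Z_2$ model, and for every traceless $P$,
the threshold correction is
\begin{equation}
\boxed{\begin{aligned}
\Delta_P={}&\kappa\,b_P
+\Big(\tfrac12b_P-\tfrac18B[1,0]-B[\tfrac12,-\tfrac12]\Big)\ln2\\
&-\Big(2B[\tfrac14,-\tfrac34]+B[\tfrac58,-\tfrac38]\Big)\ln3
-2B[\tfrac18,-\tfrac78]\ln7 ,
\end{aligned}}
\label{main}
\end{equation}
where
\begin{equation}
\kappa=\gamma_E-1+\ln\frac{96\sqrt3\,\pi^5}{\Gamma(1/4)^8}\simeq0.11034 .
\label{kappa}
\end{equation}
Apart from $b_P$, the coefficients count states which pass the GSO projections
but are not level matched. Each is a finite sum of values of $P$. The
derivation consists in writing the integrand of eq.~(\ref{def}) as a total
derivative.

Let $\epsilon$ be the odd Dirichlet character modulo 4, let $L(s)$ be its
$L$--function, and put $u_s(z)=z^{-1}|z|^{-2s}$. For real $s$ define, by
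continuation from $s>1/2$,
\begin{equation}
E_\pm(\tau,s)=\frac{\tau_2^s}{2L(1+2s)}
\sum_{c\in\Z,\ d\ {\rm odd}}\epsilon(d)\,i^{\pm cd}\,u_s(2c\tau+d).
\end{equation}
Relabelling the sum shows that $E_\pm$ has period one and acquires the factor
$\mp i(2\tau+1)$ under $\tau\to\tau/(2\tau+1)$. These two transformations
generate $\Gamma_0(2)$. Differentiating term by term gives
\begin{equation}
\partial_{\bar\tau}E_-=\frac{is}{2\tau_2}\,\overline{E_+}.
\label{lower}
\end{equation}

We need the Fourier transform
$\hat u(\nu)=\int u_s(x+iY)e^{-2\pi i\nu x}dx$ for $Y>0$. For $\nu>0$ it is
\begin{align*}
\hat u(\nu)&=\frac{-i(2\pi)^{1+2s}e^{-2\pi\nu Y}}{\Gamma(1+s)\Gamma(s)}
\int_0^\infty e^{-4\pi Yv}(v+\nu)^sv^{s-1}dv\\
&=\frac{-2\pi i}{\Gamma(1+s)}\Big(\frac{\pi\nu}{Y}\Big)^se^{-2\pi\nu Y}
+O(s^2).
\end{align*}
Also $\hat u(0)=-i\sqrt\pi\,Y^{-2s}\Gamma(s+\frac12)/\Gamma(s+1)$. For $\nu<0$
the transform is $O(s)$ and decays exponentially in $|\nu|Y$. Poisson
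summation over $d$, at fixed $c>0$, produces $\hat u(m/4)$ with $Y=2c\tau_2$
and coefficient $\frac i2\epsilon(m\pm c)$. Up to negative frequencies in
$\tau_1$ and terms of order $s^2$, we obtain
\begin{equation}
E_\pm=\tau_2^s\pm r(s)\tau_2^{-s}
+\frac{\pi}{L(1+2s)\Gamma(1+s)}\sum_{c,m\ge1}\epsilon(m\pm c)
\Big(\frac{\pi m}{8c}\Big)^sq^{cm/2},
\end{equation}
\[
r(s)=\frac{\sqrt\pi\,\Gamma(s+\frac12)L(2s)}{2^{1+2s}\,\Gamma(s+1)L(1+2s)}
=4^{-s}\frac{\Lambda(2s)}{\Lambda(-2s)} .
\]
Here $\Lambda(s)=(4/\pi)^{(s+1)/2}\Gamma(\frac{s+1}2)L(s)=\Lambda(1-s)$.

At $s=0$, Jacobi's two--square formula gives $E_+=2\theta_3\theta_4$, while
$E_-$ vanishes by antisymmetry in $c$ and $m$. Put
$\cE=\frac12\partial_sE_-|_{s=0}$. By eq.~(\ref{lower}),
\begin{equation}
\partial_{\bar\tau}\cE=\frac{i}{2\tau_2}\,\overline{\theta_3\theta_4},
\label{prim}
\end{equation}
and the part of $\cE$ with nonnegative frequencies is
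\begin{align}
\cE&=\ln2\tau_2+\ell+2\sum_{c,m\ge1}\epsilon(m-c)\ln\frac mc\;q^{cm/2}
\nonumber\\
&=\ln2\tau_2+\ell+(4\ln2)\,q-(8\ln2)\,q^2+\cdots .
\label{Einf}
\end{align}
The constant is $\ell=-2\Lambda'(0)/\Lambda(0)=\gamma_E+\ln\pi-4L'(0)$, with
the classical value $L'(0)=\ln[\Gamma(1/4)^2/(2\sqrt2\,\pi)]$.

At the other cusp,
\[
E_-(-1/\tau,s)=\frac{\tau\,\tau_2^s}{L(1+2s)}\sum_{d>0}\epsilon(d)
\sum_{c\in\Z}i^{cd}\,u_s(d\tau+2c).
\]
Poisson summation over $c$ produces $\frac12\hat u(m/8)$ with $Y=d\tau_2$ and
$m\equiv-d$ mod 4. Writing $\cE(-1/\tau)=i\tau\,\tilde\cE(\tau)$, and again
omitting negative frequencies,
\begin{equation}
\tilde\cE=-2\!\!\sum_{\substack{d,m\ge1\\ dm\equiv3\ (4)}}\!\!
\epsilon(d)\ln\frac md\;q^{dm/8}
=-(4\ln3)\,q^{3/8}-(4\ln7)\,q^{7/8}+\cdots .
\label{Ezero}
\end{equation}

The function $\theta_3\theta_4\,\cE$ has weight two under $\Gamma_0(2)$. Using
$\theta_4^2(\tau)=\theta_3\theta_4(\tau/2)$ and
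$\theta_2^2(\tau)=2\theta_2\theta_3(2\tau)$, we can form two complete coset
sums, whose total is
\begin{equation}
H=F_{34}\,\cE(\tau)+2F_{22}\,\tilde\cE(2\tau)
+\Big\{F_{23}\,\tilde\cE(\tau)+F_{44}\,\cE(\tau/2)+(\tau\to\tau+1)\Big\}.
\end{equation}
Thus $H$ has weight two under the full modular group. Eq.~(\ref{prim}) and its
modular images give $\partial_{\bar\tau}H=iB/2\tau_2$.

Cut off $\cal F$ at $\tau_2=Y$ and apply Stokes' theorem. The identified edges
cancel, so $\int d^2\tau\,B/\tau_2$ equals the average of $H$ along the top
edge. By eq.~(\ref{prim}), each omitted term of $\cE$ or $\tilde\cE$ is
proportional to $q^{-n}\int_{\tau_2}^\infty e^{-4\pi nv}dv/v$ with $n>0$.
These terms drop out as $Y\to\infty$, because the coefficients $F_{ij}[n]$
grow at most like $e^{C\sqrt n}$. We subtract $b_P=F_{34}[0]+2F_{44}[0]$ times
$\int d^2\tau/\tau_2=\ln Y+\ln(2e/3\sqrt3)$, and find
\begin{align}
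\Delta_P={}&\kappa\,b_P+\Big(F_{34}[0]+8F_{44}[-\tfrac12]
+4F_{34}[-1]-16F_{44}[-1]\Big)\ln2\nonumber\\
&-8\Big(F_{22}[-\tfrac34]+F_{23}[-\tfrac38]\Big)\ln3
-8F_{23}[-\tfrac78]\ln7 ,
\label{Fform}
\end{align}
where $\kappa=\ell-\ln(2e/3\sqrt3)$ is the number (\ref{kappa}). The $q^{-1}$
terms vanish in a string model and are kept only for a check below. Finally,
expanding the theta functions in eq.~(\ref{six}) gives
\begin{gather*}
B[1,0]=8F_{44}[0]-4F_{34}[0],\qquad
B[\tfrac12,-\tfrac12]=-8F_{44}[-\tfrac12],\qquad
B[\tfrac14,-\tfrac34]=4F_{22}[-\tfrac34],\\
B[\tfrac58,-\tfrac38]=8F_{23}[-\tfrac38],\qquad
B[\tfrac18,-\tfrac78]=4F_{23}[-\tfrac78].
\end{gather*}
In particular $F_{34}[0]=\frac12b_P-\frac18B[1,0]$, and eq.~(\ref{main})
follows. The same derivation applies to each $B^{(I)}$ separately.

Two known integrals check the result. For $B=\frac12\sum_i|\theta_i|^4$ we get
$\kappa$, which is the value $-\ln[8\pi e^{1-\gamma_E}\eta(i)^8/3\sqrt3]$ of
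ref.~\cite{dkl} at $T=U=i$. For
$B=\frac14(\sum_i|\theta_i|^2)^2\,(j-744)$, eq.~(\ref{Fform}) gives
$-12\ln2-24\ln3-8\ln7$. This integral is known to be $-4\ln|j(T)-j(U)|$ at
$T=2i$, $U=i$ \cite{hm,afp}, and indeed $j(2i)-j(i)=2^3\,3^6\,7^2$.

The formula also accounts for the numbers reported in ref.~\cite{df}. To
within one unit in the last digit, they are
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
model & difference & ref.~\cite{df} & closed form\\ \hline
flipped $SU(5)$ & $U(1)$, $SU(5)$ & 7.681 &
 $\frac{45}2\kappa+\frac{15}2\ln2$\\
Pati--Salam & one $SU(2)$, $SU(4)$ & 8.4763 & $14\kappa+10\ln2$\\
 & other $SU(2)$, $SU(4)$ & 2.0483 & $6\kappa+2\ln2$\\
standard--like & $\hat Y$, $SU(3)$ & 5.0483 &
 $\frac{78}5\kappa+\frac{24}5\ln2$\\
 & $\hat Y$, $SU(2)$ & 1.6137 & $\frac{48}5\kappa+\frac45\ln2$
\end{tabular}
\end{center}
I identified the rational coefficients in this table from the published
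decimals and did not recount the spectra. The table tests the form of
eq.~(\ref{main}) and is not used in what follows.

\section{Three generation models}

I now turn to the size of the thresholds. The Pati--Salam family \cite{ps} is
generated by $\mathbf1$, $S$ and
\begin{align*}
e_i&=\{y^i,\omega^i\,|\,\bar y^i,\bar\omega^i\}\qquad(i=1,\dots,6),\\
\bb_1&=\{\chi^{34},\chi^{56},y^{3,4,5,6}\,|\,
 \bar y^{3,4,5,6},\bar\eta^1,\bar\psi^{1,\dots,5}\},\\
\bb_2&=\{\chi^{12},\chi^{56},y^{1,2,5,6}\,|\,
 \bar y^{1,2,5,6},\bar\eta^2,\bar\psi^{1,\dots,5}\},\\
z_1&=\{\bar\phi^{1,\dots,4}\},\qquad z_2=\{\bar\phi^{5,\dots,8}\},\qquad
\alpha=\{\bar\psi^{4,5},\bar\phi^{1,2}\}.
\end{align*}
The standard--like family \cite{slm} has the further vector
\[
\beta=\{\bar\psi^{1,\dots,5}=\bar\eta^{1,2,3}=\bar\phi^{1,2,5,6}=\tfrac12,\quad
\bar\phi^{3,4,7}=1\}.
\]
Both contain $x=\{\bar\psi^{1,\dots,5},\bar\eta^{1,2,3}\}$ and
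$\bb_3=\bb_1+\bb_2+x$. Let $G$ be the group generated by $x,z_1,z_2,\alpha$
and, when present, $\beta$. Its order is 16 or 64. Let $Q$ be the charge
vector of the sixteen fermions $\bar\psi,\bar\eta,\bar\phi$, with
$Q_1,\dots,Q_5$ those of $\bar\psi$. The combination which relates $\alpha_s$
to $\alpha_{\rm em}$ is $\Delta_P=\Delta_Y+\Delta_2-\frac83\Delta_3$, with
\begin{equation}
P=Q_{\rm em}^2-\tfrac23(Q_1-Q_2)^2,\qquad
Q_{\rm em}=\tfrac13(Q_1+Q_2+Q_3)+Q_4 .
\end{equation}

For the first plane put $K=\langle e_3,\dots,e_6\rangle$ and
$N=\langle e_1,e_2,G\rangle$, and likewise for the other two. By
eq.~(\ref{rules}), $c[\nu,e]=\pm1$ is a bilinear pairing of $N$ with $K$. I
say that the plane has \emph{full rank} if no nonzero $e\in K$ pairs trivially
with all of $N$. The second result is that, in both families, if the three
planes have full rank then
\begin{equation}
\boxed{\;|\Delta_P-\kappa\,b_P|\le96\ln2\simeq66.5\;}
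\label{bound}
\end{equation}
for all values of the remaining phases.

Full rank holds automatically when each plane supplies one generation, or any
odd net number of quark doublets. These come from the sixteen sectors
$\xi\in\bb_1+K$ and their superpartners. The number of doublets plus
antidoublets in $\xi$ depends only on the phases $c[\xi,\nu]$ with $\nu\in N$.
The other projections merely select the vacuum of the periodic internal
fermions and impose level matching. If some $e\ne0$ paired trivially with $N$,
then $\xi$ and $\xi+e$ would contribute equal numbers, and the total would be
even.

The proof of eq.~(\ref{bound}) has three steps. We express the threshold
through untwisted states, show that few sectors contribute, and bound each of
them. It suffices to treat the first plane.

Let $U=\sum\overline{\theta_i\theta_j}\,U_{ij}$ be the contribution of the
untwisted sectors to $B^{(1)}$. Then $\tau_2U$ is invariant under
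$\Gamma_0(2)$, and its two other modular images make up the twisted
contribution. These images contain no negative power of $q$. Indeed, in a
twisted sector the internal fermions contribute $\frac14$ mod $\frac12$ to
$n-m$, so invariance under $\tau\to\tau+2$ leaves only $Q^2\in\frac12+\Z$. The
only twisted states with $Q^2=\frac12$ are the vacua of $\bar\eta^{2,3}$, on
which $P=0$. All others have $h\ge\frac14+\frac34$.

It follows that $U_{34}/\theta_3\theta_4$ is bounded at both cusps of
$\Gamma_0(2)$. It is therefore a constant, equal to
$\frac12U[0,0]-\frac18U[1,0]$. The $\Gamma(2)$ function
$U_{23}/\theta_2\theta_3$ can have a pole only at $i\infty$. Charged untwisted
states have $h\ge\frac12$, so the pole is at most $q^{-1/2}$, and
\[
U_{23}=\theta_2\theta_3\Big(k_0+k_1\frac{\theta_3^4}{\theta_2^4}\Big)
=\tfrac18k_1\,q^{-3/8}+\big(2k_0+\tfrac54k_1\big)q^{1/8}+\cdots .
\]
Including its translate $U_{24}$, this gives $U[\frac58,-\frac38]=k_1$ and
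$U[\frac18,\frac18]=8k_0+5k_1$. Each of the two twisted images adds $k_0+k_1$
to $F_{34}[0]$. By eq.~(\ref{Fform}), the quantity
$R=\Delta^{(1)}_P-\kappa b^{(1)}_P$ is then
\begin{align}
R={}&\Big(\tfrac12U[0,0]-\tfrac18U[1,0]+\tfrac14U[\tfrac18,\tfrac18]
-U[\tfrac12,-\tfrac12]\Big)\ln2\nonumber\\
&+\Big(\tfrac34\ln2-\ln3\Big)U[\tfrac58,-\tfrac38].
\label{R}
\end{align}

Next we count sectors. By section~3 only $\nu\in N$, together with the
superpartners, can contribute to $U$. For twisted $\rho$ and $j\ge3$, the
replacement $\rho\to\rho+e_j$ exchanges the spin structures of $y^j$ and
$\omega^j$, and those of $\bar y^j$ and $\bar\omega^j$. It leaves the theta
functions unchanged and multiplies the term by $c[\nu,e_j]$. So $\nu$ must lie
in the subgroup $N_0$ which pairs trivially with $K$. Full rank gives
$|N_0|=|N|/16$, which is 4 for the Pati--Salam family and 16 for the
standard--like family.

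In a sector $\nu\in N_0$, a state which passes the projections of $N$
contributes $-2P$ to $U$ if it belongs to a vector multiplet and $+2P$ if it
belongs to hypermultiplets. The alternative is decided by $\bb_1$. Once the
$x$ projection is imposed, $\bb_1$ acts as
$(-1)^{F(\bar\eta^2)+F(\bar\eta^3)}$ up to a constant. Define
\begin{equation}
t_k=\sum_{Q^2=k}(-1)^{F(\bar\eta^2)+F(\bar\eta^3)}\,P(Q),\qquad k=1,2,
\end{equation}
summed over the charges which pass the projections of $G$. The $e_1$ and $e_2$
projections fix the fermion parity in each direction of the untwisted plane.
Up to a common sign, the entries of eq.~(\ref{R}) are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
$\nu$ & parities & coefficients of $U$ & term in $R$\\ \hline
$G$ & both even & $[0,0]=2t_2$ & $t_2\ln2$\\
$G$ & both odd & $[1,0]=8t_2$ & $-t_2\ln2$\\
$G$ & mixed & $[0,0]=[\frac12,-\frac12]=\frac14[1,0]=4t_1$ & $-4t_1\ln2$\\
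$e_1+G$ & second even & $[\frac18,\frac18]=4t_2$ & $t_2\ln2$\\
$e_1+G$ & second odd & $[\frac18,\frac18]=[\frac58,-\frac38]=8t_1$ &
 $8t_1\ln\frac23$
\end{tabular}
\end{center}
The coset $e_2+G$ is similar, and $e_1+e_2+G$ does not contribute. Since
$8\ln\frac32<5\ln2$, each sector contributes at most $\ln2$ times its
\emph{size}, defined as $\max(|t_2|,5|t_1|)$. It remains to show that the
sizes add up to at most 64.

Consider first the projections of the standard--like family. Divide the
fermions into six blocks,
\[
\Psi=\{\bar\psi^{1,2,3},\bar\eta^{1,2,3}\},\qquad W=\{\bar\psi^{4,5}\},\qquad
\Phi_k=\{\bar\phi^{2k-1},\bar\phi^{2k}\}\quad(k=1,\dots,4).
\]
The real vectors of $G$ are the unions of an even number of blocks. The
projections thus fix $e^{i\pi\beta\cdot F}$, and they fix the six block
parities up to a common reversal. Only one of the two patterns can occur with
$Q^2\le2$.

Take a state of electric charge $w$ in which the six $\Psi$ fermions have
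equal charges, and raise $n$ of these charges by one unit. The signed sum
$\sigma_n(w)$ of $P$ over the resulting states is given by
\begin{align*}
\sum_n\sigma_nX^n={}&(1+X)(1-X)^2\\
&\times\big[w^2+(3w^2+2w-1)X+(3w^2+4w)X^2+(w+1)^2X^3\big].
\end{align*}
Lowering the charges gives $\sigma_n(-w)$. We have $\sigma_1=2w^2+2w-1$ and
$\sigma_2=1+2w-w^2$. The sum of $\sigma_n$ over a residue class of $n$ mod 4
is $\pm2$ for $w=0,-1$, and is $0$ or $\pm3$ for $w=-\frac12$. For arbitrary
values of the projections there are five cases.
\begin{enumerate}
\item[(a)] $\Psi$ and $W$ antiperiodic. States with two oscillators from these
blocks fall into the classes $\{\Psi\Psi^*,WW^*\}$,
$\{\Psi\Psi,WW,{\rm c.c.}\}$, $\{\Psi W,{\rm c.c.}\}$ and
$\{\Psi W^*,{\rm c.c.}\}$, which give $t_2=-4,4,4,-4$. Any other charged state
with $Q^2=2$ combines one such oscillator with one of four states of the
$\Phi$ blocks. The $\beta$ projection pairs each of the four with a single
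multiplet, which contributes $\pm1$. Thus $|t_2|\le4$. A nonzero $t_1=\pm1$
arises only from a lone $\Psi$ or $W$ oscillator.

\item[(b)] $\Psi$ and $W$ periodic. Only the gauge part $x$ is light enough.
There are two $W$ vacua, with $w\in\{0,-1\}$, and for each of them $n$ is
fixed mod 4. Thus $|t_2|\le4$ and $t_1=0$.

\item[(c)] $\Psi$ periodic and $W$ antiperiodic. Exactly one $\Phi$ block must
be periodic. It has two allowed vacua and $w=-\frac12$, so $|t_2|\le6$ and
$t_1=0$.

\item[(d)] $W$ periodic and $\Psi$ antiperiodic. With one periodic $\Phi$
block there are four allowed vacua, with $w=\pm\frac12$, so $|t_1|\le1$. A
$\Psi$ oscillator gives $|t_2|\le4\cdot\frac32=6$, and a $\Phi$ oscillator
gives $|t_2|\le16\cdot\frac14=4$. With three periodic $\Phi$ blocks there are
sixteen vacua, so $|t_2|\le4$ and $t_1=0$.

\item[(e)] Sectors containing $\pm\beta$. The vacuum has $Q^2=1$ or $\frac32$,
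and each lowest oscillator of $\Psi,W,\Phi_1,\Phi_3$ adds $\frac12$ to $Q^2$.
By conjugation take the $\Psi$ charges to be $-\frac14$. The electric charges
before and after exciting $\bar\psi^4$ are $(w,w')=(0,-1)$ or
$(-\frac12,\frac12)$. According to the parities, a nonzero $t_2$ is
$\sigma_1(w)+\sigma_1(w')$, $2\sigma_1(w)$, $2(w^2+w'^2)$, $4w^2$, or a
partial sum of $\sigma_2(w)+w'^2+4w^2$. Thus $|t_2|\le3$ and
$|t_1|\le\frac14$.
\end{enumerate}
Call a sector odd if $\Psi$ and $W$ have different boundary conditions. This
defines a homomorphism to $Z_2$, so at most half of $N_0$ is odd.

In the standard--like family $2\beta=\Psi W\Phi_1\Phi_3$ lies in $N_0$, which
therefore consists of eight pairs $\{\nu,\nu+2\beta\}$. The lone oscillators
of case (a) are absent, because their $\beta$ phase is $\pm i$ while
$c[e_i,\beta]=\pm1$. For $\zeta=\Phi_2\Phi_4$ we have $|\zeta\cdot\beta|=3$,
so by eq.~(\ref{rules}) the $\zeta$ projection has opposite signs in the two
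members of a pair. Among real sectors, both members can have $Q^2\le2$ only
for the following gauge parts.
\begin{itemize}
\item $(\Psi W,\ \Phi_1\Phi_3)$. If the first contributes, the second is
$\zeta$--odd and neutral. The total size is at most 4.
\item $(\Psi\Phi_3,\ W\Phi_1)$ or $(\Psi\Phi_1,\ W\Phi_3)$. If the first
contributes, the second needs a $\Phi$ oscillator. The total is at most $6+4$.
\item $(\Psi\Phi_k,\ W\Phi_1\Phi_3\Phi_k)$ with $k=2,4$. The total is at most
$6+4$.
\end{itemize}
Pairs of type (e) give at most 6. Hence an odd pair gives at most 10 and any
other pair at most 6. The sum is at most $4\cdot10+4\cdot6=64$.

In the Pati--Salam family, the charges which pass the projections are a union
of four of the sets just considered. An odd sector therefore has size at most
24. An even sector has $|t_2|\le16$ and $|t_1|\le2$, and so has size at most
16. The sector $\nu=0$ contains the first two classes of case (a), which
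cancel. The sum is at most $16+24+24=64$.

In both families $|R|\le64\ln2$. Adding the three planes with the factor
$\frac12$ of eq.~(\ref{planes}) proves eq.~(\ref{bound}).

\section{Gauge coupling unification}

The term $\kappa b_P$ only replaces $M_s$ by
$M_*=e^{\kappa/2}M_s\simeq1.057M_s$, however many massless states there are.
The MSSM contributes $11+1+8=20$ to $b_P$. As in ref.~\cite{df}, let the
remaining massless string states, with coefficients $b_j$, acquire masses
$M_j$ in the effective field theory. Eq.~(\ref{run}) gives
\begin{equation}
4\pi\Big(\frac1{\alpha_{\rm em}}-\frac8{3\alpha_s}\Big)_{M_Z}
=20\ln\frac{M_*^2}{M_Z^2}+\sum_jb_j\ln\frac{M_*^2}{M_j^2}
+(\Delta_P-\kappa b_P).
\label{alphas}
\end{equation}
By eq.~(\ref{bound}), the last term rescales $M_*$ in the first logarithm by
at most $2^{12/5}$. The heavy modes therefore cannot bring the apparent
unification scale below $M_s/5$.

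For $g_s\simeq0.7$ we have $M_*\simeq3.9\times10^{17}$~GeV, and the first term
on the right is about 1440. With $\alpha_{\rm em}^{-1}=127.9$ and no
intermediate thresholds, every model covered by eq.~(\ref{bound}) predicts
\begin{equation}
\alpha_s(M_Z)>0.14
\end{equation}
at one loop. The measured $\alpha_s=0.118$ makes the left side 1323, and so
requires
\begin{equation}
\sum_jb_j\ln\frac{M_*^2}{M_j^2}\lesssim-50 .
\end{equation}
A chiral multiplet has $b_j={\rm Tr}\,P$, which is negative only if it carries
color. In the standard--like models without enhanced observable symmetry,
extra colored matter must therefore lie below $M_*$. These figures neglect
light supersymmetric thresholds and higher loops. The remaining gap in
$\alpha_s^{-1}$ is about 1.5, which is twice the estimate in ref.~\cite{df} of
the two--loop, Yukawa and scheme corrections together.

\section{Conclusions and outlook}

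At the free fermionic point the heavy string thresholds require no numerical
integration. In every supersymmetric $Z_2\times Z_2$ model their differences
are combinations of $\kappa$, $\ln2$, $\ln3$ and $\ln7$, with coefficients
obtained by the same kind of counting that gives the massless spectrum. The
choice $P=Q_aQ_b$, for orthogonal $U(1)$ generators, gives their one--loop
kinetic mixing as well. For the classified Pati--Salam and standard--like
vacua with one generation from each plane, the need for intermediate
thresholds, previously seen in examples, follows from a bound.

The bound is narrower in scope than the formula. It does not cover planes of
lower rank, which can occur when the generations are unevenly distributed, and
I have not proved it for asymmetric boundary conditions. Nor do I claim that
its constant is sharp. In those cases eq.~(\ref{main}) still decides the
question model by model, and it could be added to the algebraic conditions
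used in classifications such as ref.~\cite{dfp}. The group independent part of
the threshold, and displacements away from the free fermionic point, are left
for further work.

\begin{thebibliography}{99}
\bibitem{review} A.~E.~Faraggi, \emph{Superstring phenomenology:
present--and--future perspective}, hep-ph/9707311.
\bibitem{df} K.~R.~Dienes and A.~E.~Faraggi, Phys.\ Rev.\ Lett.\ 75 (1995)
2646, hep-th/9505018; Nucl.\ Phys.\ B457 (1995) 409, hep-th/9505046.
\bibitem{kap} V.~S.~Kaplunovsky, Nucl.\ Phys.\ B307 (1988) 145; erratum B382
(1992) 436.
\bibitem{dkl} L.~J.~Dixon, V.~Kaplunovsky and J.~Louis, Nucl.\ Phys.\ B355
(1991) 649.
\bibitem{hm} J.~A.~Harvey and G.~Moore, Nucl.\ Phys.\ B463 (1996) 315.
\bibitem{ns} H.~P.~Nilles and S.~Stieberger, Nucl.\ Phys.\ B499 (1997) 3.
\bibitem{kkpr} E.~Kiritsis, C.~Kounnas, P.~M.~Petropoulos and J.~Rizos,
hep-th/9807067.
\bibitem{afp} C.~Angelantonj, I.~Florakis and B.~Pioline, JHEP 06 (2012) 070;
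Nucl.\ Phys.\ B897 (2015) 781.
\bibitem{kp} M.~A.~Klaput and C.~Paleani, arXiv:1001.1480.
\bibitem{af} C.~Angelantonj and I.~Florakis, arXiv:1812.06915.
\bibitem{aeln} I.~Antoniadis, J.~Ellis, R.~Lacaze and D.~V.~Nanopoulos,
Phys.\ Lett.\ B268 (1991) 188.
\bibitem{ps} B.~Assel, K.~Christodoulides, A.~E.~Faraggi, C.~Kounnas and
J.~Rizos, arXiv:0910.3697.
\bibitem{slm} A.~E.~Faraggi, J.~Rizos and H.~Sonmez, arXiv:1709.08229.
\bibitem{dfp} L.~A.~Detraux, A.~E.~Faraggi and B.~Percival, arXiv:2604.07950.
\bibitem{via} M.~Viazovska, arXiv:1211.4715.
\bibitem{dl} W.~Duke and Y.~Li, Duke Math.\ J.\ 164 (2015) 39.
\bibitem{ehlen} S.~Ehlen, arXiv:1701.03662.
\bibitem{kry} S.~Kudla, M.~Rapoport and T.~Yang, Int.\ Math.\ Res.\ Notices
(1999) 347.
\bibitem{bf} J.~H.~Bruinier and J.~Funke, Duke Math.\ J.\ 125 (2004) 45.
\bibitem{fff} I.~Antoniadis, C.~Bachas and C.~Kounnas, Nucl.\ Phys.\ B289
(1987) 87; H.~Kawai, D.~C.~Lewellen and S.-H.~H.~Tye, Nucl.\ Phys.\ B288
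(1987) 1; I.~Antoniadis and C.~Bachas, Nucl.\ Phys.\ B298 (1988) 586.
\end{thebibliography}

\end{document}
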